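\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
\textbf{SHARP CONDITIONS FOR THE QUENCHED CONVERGENCE OF\\
SUPERPROCESSES AMONG POISSONIAN OBSTACLES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider super-Brownian motion killed by Poissonian balls of radius $\e$, at the
intensity for which the balls act in the limit as a killing rate. V\'eber proved that
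its quenched law converges almost surely along sequences $\e_n$ that decrease fast
enough. For every initial measure, we find the necessary and sufficient condition on
$(\e_n)$, provided the density of obstacles does not degenerate. In dimension two the
condition is $\sum\e_n^\theta<\infty$ for all $\theta>0$. In higher dimensions it is
$\sum\e_n^2<\infty$ if the initial measure has an atom, and is otherwise given by an
$L\log L$ capacity. When the obstacle centres are coupled monotonically, convergence
holds almost surely as $\e\to0$, with no subsequence. For initial measures that charge
no polar set, we also prove a large deviation principle for the quenched law.
\end{abstract}

\section{Introduction}
\subsection{Superprocesses among small obstacles}
Let $D$ be a domain of $\R^d$, $d\ge2$, and let $c:\R^d\to[0,\infty)$ be bounded and
measurable. Put $G(r)=\log(1/r)$ if $d=2$ and $G(r)=r^{2-d}$ if $d\ge3$. For
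$\e\in(0,\frac12)$, write $s=s(\e)=G(\e)$. Under a probability $\bP$, let $\mathcal P^\e$
be a Poisson process with intensity $s\,c(x)dx$, and set
$$\Gamma_\e=\bigcup_{y\in\mathcal P^\e}\overline B(y,\e).$$
Given the obstacles, $X^\e$ is the superprocess with branching mechanism $u^2$ whose
spatial motion is Brownian motion killed on entering $D^c\cup\Gamma_\e$. It starts from
the restriction to $\Gamma_\e^c$ of a nonzero finite measure $\mu$ on $D$. Its quenched
law $\PP^\e_\mu$ is a random probability measure on the Skorokhod space $\mathbb D$ of
paths in $\mathcal M_f(\R^d)$. Let $\PP^*_\mu$ be the law of the superprocess $X^*$ in
$D$ with branching mechanism $u^2+k_dc(x)u$, where $k_2=\pi$ and
$k_d=(d-2)\pi^{d/2}/\Gamma(d/2)$ for $d\ge3$.

The main theorem of V\'eber \cite{V} states that $\PP^{\e_n}_\mu\Rightarrow\PP^*_\mu$
almost surely, whatever the joint law of the processes $\mathcal P^{\e_n}$, provided that
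\begin{equation}\label{old}
\sum_n|\log\e_n|^{-1}<\infty\quad(d=2),\qquad\sum_n\e_n|\log\e_n|<\infty\quad(d\ge3).
\end{equation}
The purpose of this paper is to replace (\ref{old}) by the exact condition. Two kinds of
bad environments compete. The density of obstacles may be wrong on a macroscopic region,
which has probability exponentially small in $s$. Or a smaller number of obstacles may
gather around $\mu$ and kill a fraction of the mass at once. The probability of the
second event depends on the geometry of $\mu$.

For a single Brownian motion, the appearance of a killing rate goes back to Marchenko and
Khruslov (see \cite{MK}), Kac \cite{Kac}, Rauch and Taylor \cite{RT}, and Papanicolaou
and Varadhan \cite{PV}; see also Cioranescu and Murat \cite{CM} and Baxter, Chacon and
Jain \cite{BCJ}. When the centres are dilations of one stationary point process, almost
sure homogenization of the Poisson equation in $d\ge3$ was proved under very weak
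assumptions by Giunti, H\"ofer and Vel\'azquez \cite{GHV} and by Sato \cite{Sa}.
Fluctuations in the linear problem are studied in \cite{FOT,HJ} and, for eigenvalues,
by Biskup and Fukushima \cite{BF}. Le Gall and V\'eber \cite{LV} treat branching Brownian
motion among soft obstacles. We are not aware of an earlier version of the criterion or
of the large deviation principle below, even for a single Brownian motion.

\subsection{Statement of the main results}
We will use the following notation.
\begin{itemize}
\item $\bar\mu=\mu/\la\mu,1\ra$, $B_R=B(0,R)$, $|A|$ is Lebesgue measure and $\|f\|$ is
the supremum norm. The constant $C$ may change from line to line.
\item $G_\e(x)=G(|x|\vee\e)$, $g_\e=G_\e/s$ and $\Psi(u)=u\log(e+u)$.
\item $\xi$ is a Brownian motion with semigroup $P_t$, started from $x$ under $\rP_x$.
Its entrance times in $D^c$, $\Gamma_\e$ and $\overline B(y,\e)$ are $T^D$, $T_\e$ and
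$\tau_y$. If $d\ge3$, then $\rP_x[\tau_y<\infty]=g_\e(x-y)$.
\item For locally integrable $\rho\ge0$,
$$Q^\e_tf(x)=\rE_x\big[f(\xi_t);t<T^D\wedge T_\e\big],\qquad
Q^\rho_tf(x)=\rE_x\big[f(\xi_t)e^{-k_d\int_0^t\rho(\xi_r)dr};t<T^D\big].$$
\item $X^\rho$ is the superprocess with branching mechanism $u^2$ and motion semigroup
$Q^\rho$, and $\PP^\rho_\mu$ is its law. We only use it when $\rho$ is bounded or $\mu$
charges no polar set, so that $\int_0^t\rho(\xi_r)dr<\infty$ $\rP_\mu$-a.s. We have
$\PP^*_\mu=\PP^c_\mu$, and we write $Q^*=Q^c$.
\end{itemize}

Call a sequence $\e_n\to0$ \emph{admissible for $\mu$} if
$\PP^{\e_n}_\mu\Rightarrow\PP^*_\mu$ almost surely for every joint law of the
$\mathcal P^{\e_n}$. By the two Borel--Cantelli lemmas, this means that
$$\sum_n\bP\big[\mathrm{dist}(\PP^{\e_n}_\mu,\PP^*_\mu)>\delta\big]<\infty
\quad\text{for all }\delta>0,$$
where dist is the Prohorov metric. If the sequence is not admissible, then convergence
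fails almost surely for independent environments.

For $d\ge3$ and $\delta\in(0,1)$, define
$$\K_\mu(\e,\delta)=s(\e)\,\inf\Big\{\int\Psi(f(y))\,dy:\ f\ge0,\quad
\bar\mu\big(\{G_\e*f\ge1\}\big)\ge\delta\Big\}.$$
Up to the factor $s$, this is the least $L\log L$ capacity, truncated at scale $\e$, of a
set carrying a fraction $\delta$ of $\mu$.

\begin{theo}\label{T1}
Suppose that $c$ is bounded away from zero on compact subsets of $D$. A sequence
$\e_n\to0$ is admissible for $\mu$ if and only if
\begin{enumerate}
\item[(i)] $\sum_n\e_n^\theta<\infty$ for all $\theta>0$, when $d=2$;
\item[(ii)] $\sum_n\e_n^2<\infty$, when $d\ge3$ and $\mu$ has an atom;
\item[(iii)] $\sum_n\exp(-\theta\K_\mu(\e_n,\delta))<\infty$ for all $\theta>0$ and
$\delta\in(0,1)$, when $d\ge3$ and $\mu$ has no atom.
\end{enumerate}
These conditions are sufficient without the lower bound on $c$.
\end{theo}

Some lower bound on $c$ is needed for the necessity in (ii) and (iii), since obstacles
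cannot gather where $c$ vanishes. It can be weakened in the first two parts of the next
statement.

\begin{coro}\label{C1}
Suppose that $\int_Dc>0$.
\begin{enumerate}
\item[(a)] If $d\ge3$, then $(\e_n)$ is admissible for every $\mu$ if and only if
$\sum\e_n^2<\infty$.
\item[(b)] Let $\mu$ vanish on sets of zero $(d-2)$-dimensional Hausdorff measure (no
restriction if $d=2$). Then $(\e_n)$ is admissible for $\mu$ if and only if
\begin{equation}\label{bulk}
\sum_ne^{-\theta s(\e_n)}<\infty\quad\text{for all }\theta>0.
\end{equation}
\item[(c)] Let $c$ be as in Theorem \ref{T1} and $0<\alpha<d-2$. Suppose that
$\mu(B(x,r))\asymp r^\alpha$ for $x\in\mathrm{supp}\,\mu$ and $r\le1$. Then $(\e_n)$ is
admissible for $\mu$ if and only if $\sum\exp(-\theta\e_n^{-\alpha}|\log\e_n|)<\infty$
for all $\theta>0$.
\item[(d)] If $d\ge3$ and $\mu$ has no atom, it suffices that $\sum\e_n^p<\infty$ for
some $p>0$.
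\end{enumerate}
\end{coro}

For a monotone sequence, (\ref{bulk}) says that $s(\e_n)/\log n\to\infty$. Thus in the
plane $\e_n=\exp(-(\log n)^a)$ is admissible for $a>1$, whereas (\ref{old}) asks for
about $\exp(-n^a)$. If $d\ge3$ and $\mu$ has a density, $\e_n=(\log n)^{-a}$ is
admissible exactly when $a>1/(d-2)$, whereas (\ref{old}) asks for about $1/n$.

By Theorem \ref{T1}, the subsequence cannot be removed for an arbitrary coupling. It can
be removed for the \emph{monotone coupling}, in which $\mathcal N$ is one Poisson process
on $\R^d\times(0,\infty)$ with intensity $c(x)dx\,du$ and
$\mathcal P^\e=\{x:(x,u)\in\mathcal N\text{ for some }u\le s(\e)\}$.

\begin{theo}\label{T2}
Under the monotone coupling, for every $\mu$, almost surely
$\PP^\e_\mu\Rightarrow\PP^*_\mu$ as $\e\to0$. There is a single event of probability one
on which this holds for all domains $D$ and all $\mu$ that charge no polar set.
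\end{theo}

No single event can serve for all $\mu$, as one sees by taking a Dirac mass at the centre
of an obstacle. Our last result gives the exact exponential rates in the convergence in
probability of \cite[Corollary 1]{V}. For a Radon measure $\nu$ on $\R^d$, let
$$H(\nu)=\int\Big(\rho\log\frac\rho c-\rho+c\Big)dx\quad\text{if }\nu=\rho\,dx\ll c\,dx,
\qquad H(\nu)=\infty\quad\text{otherwise}.$$

\begin{theo}\label{T3}
Suppose that $\mu$ charges no polar set. As $\e\to0$, $\PP^\e_\mu$ satisfies the large
deviation principle in $\mathcal M_1(\mathbb D)$ with speed $s(\e)$ and good rate function
$$I(\mathbb Q)=\inf\{H(\rho\,dx):\ \PP^\rho_\mu=\mathbb Q\}.$$
\end{theo}

Section 2 contains the estimates for one Brownian motion. Propositions \ref{up} and
\ref{low}, which identify $\K_\mu$ as the cost of killing a fraction of $\mu$, are the
main new ingredients. Sections 3 and 4 prove a deterministic convergence theorem for the
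superprocesses. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section 5, and
Theorems \ref{T2} and \ref{T3} in Section 6.

\section{Some estimates for a single Brownian motion}
\subsection{Regular sequences of obstacles}
Any locally finite set $\omega\subset\R^d$ can play the role of $\mathcal P^\e$. Put
$\Lambda_\e=s^{-1}\sum_{y\in\omega}\delta_y$. A point of $\omega$ is \emph{$a$-crowded}
if another point lies within distance $2as^{-1/d}$ of it. Let $N_\e(a,R)$ be the number
of $a$-crowded points in $B_R$. For a sequence $(\omega_n,\e_n)$ with $\e_n\to0$, we
write $s_n,\Lambda_n,N_n,T_n,Q^n,X^n$ for the associated objects.

\begin{defi}
The sequence is \emph{regular with density $\rho$} if $\Lambda_n\to\rho\,dx$ vaguely and
$$\lim_{a\to0}\limsup_nN_n(a,R)/s_n=0\quad\text{for every }R.$$
It \emph{spares $\mu$} if $\lim_{h\to0}\limsup_n\rP_\mu[T_n\le h]=0$.
\end{defi}

The next lemma is a form of classical homogenization. Its proof uses the test functions
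of \cite{CM} and, as in \cite{GHV}, the removal of crowded points.

\begin{lemm}\label{hom}
If the sequence is regular with density $\rho$, then $Q^n_tf\to Q^\rho_tf$ in
$L^2(\R^d)$ for all $t>0$ and $f\in L^2(\R^d)$.
\end{lemm}

\begin{proof}
It suffices to show that, for $f\in C_c(\R^d)$ and $t>0$,
\begin{equation}\label{quad}
\la f,Q^n_tf\ra\to\la f,Q^\rho_tf\ra.
\end{equation}
Indeed, polarization then gives weak convergence, and
$\|Q_t^nf\|_2^2=\la f,Q^n_{2t}f\ra$ gives convergence of the norms.

Suppose first that, for some $a>0$, no point is $a$-crowded. With $\ell_n=as_n^{-1/d}$,
the balls $B(y,\ell_n)$, $y\in\omega_n$, are disjoint. The functions
$\rho_n=(s_n|B_{\ell_n}|)^{-1}\sum_y\ind_{B(y,\ell_n)}$ are uniformly bounded and
converge weakly-$*$ to $\rho$, which is therefore bounded. For large $n$ we have
$\ell_n>\e_n$. Let $w_n$ be the continuous function which is $0$ on the obstacles, $1$
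outside the balls $B(y,\ell_n)$, and harmonic in the annuli between. On each annulus,
$$\tfrac12\int|\nabla w_n|^2=b_n:=\frac{k_d}{G(\e_n)-G(\ell_n)}\sim\frac{k_d}{s_n}.$$
Hence $\nabla w_n$ is bounded in $L^2_{loc}$. By Poincar\'e's inequality in each ball,
$w_n\to1$ in $L^2_{loc}$, and so $\nabla w_n\rightharpoonup0$.

For $\lambda>0$, the resolvents $u_n=\int_0^\infty e^{-\lambda t}Q^n_tf\,dt$ belong to
$H^1_0(D\setminus\Gamma_{\e_n})$ and are bounded in $H^1$. Let $u\in H^1_0(D)$ be a weak
limit point. Along the corresponding subsequence, $u_n\to u$ in $L^2_{loc}$. For
$\varphi\in C_c^\infty(D)$, put $v_n=\varphi u_n$ and test the resolvent equation with
$\varphi w_n$:
$$\lambda\int u_n\varphi w_n+\frac12\int(w_n\nabla u_n-u_n\nabla w_n)\cdot\nabla\varphi
+\frac12\int\nabla v_n\cdot\nabla w_n=\int f\varphi w_n.$$
By Green's formula, the third term is $b_n$ times the sum of the averages of $v_n$ over
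the spheres $\partial B(y,\ell_n)$. The average over a sphere differs from the average
over its ball by at most $C\ell_n$ times the average of $|\nabla v_n|$ over the ball.
The third term is thus $b_ns_n\int v_n\rho_n+O(\ell_n)$, which tends to
$k_d\int\varphi u\rho$. It follows that $(\lambda-\frac12\Delta+k_d\rho)u=f$ in $D$, so
$u$ is the resolvent of $Q^\rho$. The functions $t\mapsto\la f,Q^n_tf\ra$ are bounded and
nonincreasing, and their Laplace transforms converge to that of the continuous function
$\la f,Q^\rho_tf\ra$. This gives (\ref{quad}).

In general, let $Q^{n,a}$ be the semigroup obtained by deleting the $a$-crowded points.
From any subsequence we can extract another along which, for each $a\in\{1/j:j\ge1\}$,
the empirical measure of the remaining points converges vaguely. The limit has a bounded
density $\rho^a$, and regularity gives $\rho^a\uparrow\rho$ a.e. as $a\downarrow0$. The
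integral $\int\rP_x[\tau_y\le t]dx$ is the mean volume of the Wiener sausage, which is at
most $C_t/s$ (see e.g. \cite[Proposition 1]{V}). Therefore
$$|\la f,(Q^n_t-Q^{n,a}_t)f\ra|\le C_t\|f\|^2\frac{N_n(a,R)}{s_n}
+\|f\|\int|f(x)|\,\rP_x\Big[\sup_{r\le t}|\xi_r|\ge R-1\Big]dx.$$
Apply the first case to $Q^{n,a}$, and let $n\to\infty$, $a\to0$ and $R\to\infty$ in this
order. Since $\la f,Q^{\rho^a}_tf\ra\to\la f,Q^\rho_tf\ra$ by dominated convergence, we
obtain (\ref{quad}).
\end{proof}

\begin{lemm}\label{crowd}
For all $M,R,\eta>0$ there is $a>0$ such that $\bP[N_\e(a,R)>\eta s]\le e^{-Ms}$ whenever
$s\ge1$. Under (\ref{bulk}), the sequence $(\mathcal P^{\e_n},\e_n)$ is almost surely
regular with density $c$, for every coupling.
\end{lemm}

\begin{proof}
Let $\ell=as^{-1/d}$. Consider the $2^d$ partitions into half-open cubes with vertices in
$v+4\ell\mathbb Z^d$, $v\in\{0,2\ell\}^d$. Two points within distance $2\ell$ share a cube
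in one of them. Hence $N_\e(a,R)\le\sum_v\Sigma_v$, where $\Sigma_v$ counts the points in
those cubes of partition $v$ that meet $B_R$ and contain at least two points. A Poisson
variable $Z$ with mean $m\le e^{-t}$ satisfies
$\bE e^{tZ\ind_{\{Z\ge2\}}}\le1+e^{2t}m^2$. Here $m\le\|c\|(4a)^d$. So for fixed $t$ and
small $a$,
$$\bE e^{t\Sigma_v}\le\exp\big(e^{2t}\|c\|^2(4a)^d|B_{R+1}|\,s\big)\le e^s.$$
Markov's inequality with $t=2^d(M+d+1)/\eta$ gives the first claim. For
$\varphi\in C_c(\R^d)$ and $\eta>0$, Chernoff's bound gives
$\bP[|\la\Lambda_\e,\varphi\ra-\int\varphi c|>\eta]\le2e^{-\theta s}$ for some $\theta>0$.
The second claim now follows from the Borel--Cantelli lemma.
\end{proof}

\subsection{Killing near the initial measure: upper bounds}
For $r\le\frac14$ and $\e\le r/2$, put
$U_{\e,r}(x)=\sum_{y\in\omega,\,|y-x|\le r}g_\e(x-y)$. Before leaving $B(x,r/2)$, a
Brownian motion started from $x$ can only hit obstacles with $|y-x|\le r$. It hits such
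an obstacle with probability at most $g_\e(x-y)$; for $d=2$, use
$B(x,r/2)\subset B(y,1)$. Thus
\begin{equation}\label{hit}
\rP_x[T_\e\le h]\le\rP_0\Big[\sup_{t\le h}|\xi_t|\ge r/2\Big]+1\wedge U_{\e,r}(x).
\end{equation}

\begin{lemm}\label{polar}
A regular sequence spares every finite measure $\mu$ that charges no polar set.
\end{lemm}

\begin{proof}
The potential $u_r(z)=\int_{|x-z|\le2r}G(|x-z|)\mu(dx)$ is finite outside a polar set, so
it decreases to $0$ $\mu$-a.e. as $r\downarrow0$. By Egorov's theorem, the convergence is
uniform on a compact set $K\subset B_R$ with $\mu(K^c)$ as small as we wish. If $z$ is a
point of $K$ nearest to $y$, then $|x-z|\le2|x-y|$ for all $x\in K$. Hence
$\int_KU_{\e_n,r}\,d\mu\le C\Lambda_n(B_{R+1})\sup_Ku_r$. Since $\Lambda_n(B_{R+1})$ is
bounded, we conclude by (\ref{hit}).
\end{proof}

\begin{prop}\label{up}
For every $\mu$ and $\delta\in(0,1)$ there are $h,C>0$ such that, for small $\e$, the
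probability $p_\e=\bP\big[\rP_{\bar\mu}[T_\e\le h]>2\delta\big]$ satisfies
$$p_\e\le C\e^{\delta/4}\quad(d=2),\qquad
p_\e\le\min\Big\{C\e^2,\ \exp\Big(-\frac{\delta^2}{64}\K_\mu(\e,\delta/4)\Big)\Big\}
\quad(d\ge3).$$
\end{prop}

\begin{proof}
By (\ref{hit}), it suffices to bound the probability $p$ of the event
$E=\{\la\bar\mu,1\wedge U\ra>\delta\}$, where $U=U_{\e,r}$ and $r$ is small and fixed.
With $\eta=\delta/2$, Markov's inequality gives $p\le\eta^{-1}\sup_x\bP[U(x)>\eta]$.

If $d=2$, then $e^{sg_\e(y)}\le1/|y|$. For small $r$,
$$\bP[U(x)>\eta]\le e^{-s\eta}\,\bE e^{sU(x)}\le e^{-s(\eta-2\pi\|c\|r)}\le\e^{\eta/2}.$$

Let $d\ge3$. The probability that some centre $y$ has $g_\e(x-y)>\eta/4$ is at most
$Cs\e^d=C\e^2$. Let $U'$ be the contribution of the other centres, and take
$t=4|\log\e|/\eta$. For these centres $e^{tg_\e}\le\e^{-1}$. Separating the regions
$tg_\e\le1$ and $tg_\e>1$, we get
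$$\log\bE e^{tU'(x)}\le s\|c\|\Big(2t\int_{B_r}g_\e+\e^{-1}|\{tg_\e>1\}|\Big)
\le Ctr^2+C\e\,t^{d/(d-2)}.$$
If $Cr^2\le\eta/2$, then $\bP[U'(x)>\eta]\le2e^{-t\eta/2}=2\e^2$ for small $\e$. So
$p\le C\e^2$.

For the last bound we use the concavity of $1\wedge U$ in the configuration, in the
spirit of Csisz\'ar's inequality for convex sets \cite{Cs}. Assume $p>0$. Under
$\bP[\,\cdot\,|E]$, the mean measure of $\mathcal P^\e$ is $sf(y)dy$ for some
$f\le c/p$. For bounded $\varphi\ge0$ with compact support, Jensen's inequality gives
$$s\int\varphi f\le\log\bE\Big[\exp\sum_{y\in\mathcal P^\e}\varphi(y)\,\Big|\,E\Big]
\le\log\frac1p+s\int(e^\varphi-1)c.$$
Choose $L$, depending only on $\|c\|$, such that $\|c\|\sqrt{e+u}\le\Psi(u)/4$ for $u>L$.
Put $f_1=f\ind_{\{f>L\}}$. Taking $\varphi=\frac12\log(e+f)\ind_{\{f>L\}\cap B_R}$ and
letting $R\to\infty$, we find
\begin{equation}\label{ent}
s\int\Psi(f_1)\le4\log(1/p).
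\end{equation}
On the other hand, $\bE[U(x)|E]\le G_\e*f_1(x)+CLr^2$. Take $r$ so that
$CLr^2\le\delta/2$. By Jensen's inequality again,
$$\delta\le\big\la\bar\mu,1\wedge\bE[U|E]\big\ra\le\la\bar\mu,1\wedge(G_\e*f_1)\ra+\delta/2.$$
Hence $\bar\mu(\{G_\e*f_1\ge\delta/4\})\ge\delta/4$, and $4f_1/\delta$ is a competitor in
$\K_\mu(\e,\delta/4)$. Since $\Psi(bu)\le b^2\Psi(u)$ for $b\ge1$, (\ref{ent}) yields
$\K_\mu(\e,\delta/4)\le64\delta^{-2}\log(1/p)$.
\end{proof}

\subsection{Killing near the initial measure: the lower bound}
A large potential need not give a large hitting probability, because obstacles screen
one another. The following lemma, proved in the Appendix, removes the screening at no
cost. It plays the role of the boundedness principle of nonlinear potential theory
\cite{AH}.

\begin{lemm}\label{whit}
Let $d\ge3$. There is $C_0=C_0(d)$ such that, for every $\e$ and every $f\ge0$ with
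$\int\Psi(f)<\infty$, there exists $\tilde f\ge0$ with
$$\int\Psi(\tilde f)\le\int\Psi(f),\qquad G_\e*\tilde f\le C_0\text{ on }\R^d,\qquad
G_\e*\tilde f\ge2^{2-d}\text{ on }\{G_\e*f\ge1\}.$$
\end{lemm}

\begin{prop}\label{low}
Let $d\ge3$, let $\mu$ have no atom, and let $c$ be bounded away from zero on compact
subsets of $D$. For all $\delta\in(0,1)$ and $\theta>0$ there are $h,\gamma,\eta>0$ such
that, for every small $\e$ with $\K_\mu(\e,\delta)\le\eta s$,
$$\bP\big[\la\bar\mu,Q^\e_h1\ra\le\la\bar\mu,Q^*_h1\ra-\gamma\big]
\ge\tfrac14e^{-\theta\K_\mu(\e,\delta)}.$$
\end{prop}

\begin{proof}
Choose a compact set $K\subset D$ with $\bar\mu(K^c)\le\delta/2$, and $r>0$ such that the
closed $r$-neighbourhood $K'$ of $K$ lies in $D$. There is $C_1$ such that
$\log(1+u/c(y))\le C_1\log(e+u)$ for $u\ge0$ and $y\in K'$. Set
$$a=\min\{1,\ 2^{-d}C_0^{-2},\ \theta/(4C_1)\},\qquad\gamma=2^{-d-3}a\delta,$$
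and fix $h>0$ with $\la\bar\mu,Q^*_h1\ra\ge1-\gamma$. The constant $\eta$ is chosen below.

Write $\K=\K_\mu(\e,\delta)$, which is positive because $G_\e\le s$. Take a competitor
$f$ with $s\int\Psi(f)\le2\K$. Put $F=\tilde f\ind_{K'}$ and
$A=K\cap\{G_\e*f\ge1\}$. Then $\bar\mu(A)\ge\delta/2$ and
$\int\tilde f\le\int\Psi(\tilde f)\le2\eta$. Consider
$$W=s\int F(y)\ind_{\{\tau_y\le h\}}dy.$$
We have $\rP_x[h<\tau_y<\infty]\le\rE_x[g_\e(\xi_h-y)]\le Ch^{1-d/2}/s$. So, if $\eta$ is
small enough, for all $x\in A$,
$$\rE_x[W]\ge G_\e*\tilde f(x)-2\eta r^{2-d}-2C\eta h^{1-d/2}\ge2^{1-d}.$$
The strong Markov property at $\tau_y$ and the bound $G_\e*F\le C_0$ give
$$\rE_x[W^2]\le2s^2\iint F(y)F(z)\,\rP_x[\tau_y\le\tau_z<\infty]\,dy\,dz\le2C_0^2.$$
Hence $\rE_x[1-e^{-aW}]\ge2^{1-d}a-C_0^2a^2\ge2^{-d}a$ on $A$.

Now add to $\mathcal P^\e$ an independent Poisson process of intensity $asF$, and let
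$\mathbf Q$ be the law of the union. Let $\Xi$ be the $\rP_{\bar\mu}$-probability of
hitting one of the added obstacles by time $h$. Its mean is
$\rE_{\bar\mu}[1-e^{-aW}]\ge4\gamma$. Adding a centre at $y$ changes $\Xi$ by at most
$g_\e*\bar\mu(y)$. Since $\mu$ has no atom,
\begin{equation}\label{meps}
m(\e):=\|g_\e*\bar\mu\|\le\sup_y\bar\mu\big(B(y,\sqrt\e)\big)+\e^{(d-2)/2}\longrightarrow0.
\end{equation}
The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP} gives
$$\mathrm{Var}\,\Xi\le as\int F\,(g_\e*\bar\mu)^2\le m(\e)\la\bar\mu,G_\e*F\ra\le C_0m(\e).$$
For small $\e$, the event $E=\{\rP_{\bar\mu}[T_\e\le h]\ge2\gamma\}$ therefore has
$\mathbf Q[E]\ge\frac12$. The relative entropy of $\mathbf Q$ with respect to the law of
$\mathcal P^\e$ is
$$\mathcal H=s\int_{K'}\Big((c+aF)\log\Big(1+\frac{aF}c\Big)-aF\Big)
\le as\int_{K'}F\log\Big(1+\frac{aF}c\Big)\le2aC_1\K\le\frac{\theta\K}2.$$
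The entropy inequality $\mathbf Q[E]\log(1/\bP[E])\le\mathcal H+\log2$ yields
$\bP[E]\ge\frac14e^{-\theta\K}$. Finally, on $E$ we have
$\la\bar\mu,Q^\e_h1\ra\le1-2\gamma\le\la\bar\mu,Q^*_h1\ra-\gamma$.
\end{proof}

\section{Convergence of the finite-dimensional distributions}
In this section and the next, we fix a deterministic sequence $(\omega_n,\e_n)$ that is
regular with density $\rho$ and spares $\mu$. We assume that $\rho$ is bounded or that
$\mu$ charges no polar set.

\begin{prop}\label{fdd}
The finite-dimensional distributions of $X^n$ converge to those of $X^\rho$.
\end{prop}

\begin{proof}
Write $f_n\rightsquigarrow f$ if the $f_n$ are uniformly bounded and converge to the
bounded function $f$ in $L^1_{loc}(\R^d)$. We claim that then, for $t>0$,
\begin{equation}\label{lin}
Q^n_tf_n\rightsquigarrow Q^\rho_tf\quad\text{and}\quad
Q^n_tf_n\to Q^\rho_tf\text{ in }L^1(\mu).
\end{equation}
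The first assertion follows from Lemma \ref{hom} by truncating outside a large ball,
since $Q^n_t\le P_t$. For $0<h<t$, it implies that
$P_hQ^n_{t-h}f_n\to P_hQ^\rho_{t-h}f$ pointwise and boundedly. Moreover
$$|Q^n_tf_n-P_hQ^n_{t-h}f_n|\le\|f_n\|(1-Q^n_h1),$$
and likewise for $Q^\rho$. Both $\limsup_n\la\mu,1-Q^n_h1\ra$ and
$\la\mu,1-Q^\rho_h1\ra$ tend to $0$ with $h$. This proves (\ref{lin}).

For bounded $f\ge0$, we have $\EE_\mu e^{-\la X^n_t,f\ra}=e^{-\la\mu,V^n_tf\ra}$, where
$0\le V^n_tf\le\|f\|$ and
$$V^n_tf=Q^n_tf-\int_0^tQ^n_r\big[(V^n_{t-r}f)^2\big]dr.$$
The same holds for $X^\rho$. Let $0\le f_n\le M$ and $f_n\rightsquigarrow f$. Replace the
square by the $2M$-Lipschitz function $(|u|\wedge M)^2$, and solve the equation by Picard
iteration from $0$. The $k$-th iterate is within $M(2Mt)^k/k!$ of $V^n_tf_n$, uniformly
in $n$. By (\ref{lin}), dominated convergence and induction, each iterate converges in
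both senses of (\ref{lin}). Hence (\ref{lin}) also holds with $V$ in place of $Q$. For
$0<t_1<\dots<t_p$, the Markov property gives
$$\EE_\mu e^{-\sum_i\la X^n_{t_i},f_i\ra}
=\exp\Big(-\big\la\mu,V^n_{t_1}\big(f_1+V^n_{t_2-t_1}(f_2+\cdots)\big)\big\ra\Big),$$
so these Laplace functionals converge. Finally $X^n_0\to\mu$ in total variation, because
$\mu(\Gamma_{\e_n})\le\rP_\mu[T_n\le h]$ for every $h$.
\end{proof}

\section{Tightness}
\begin{prop}\label{tight}
The process $X^\rho$ has continuous paths, and the law of $X^n$ converges weakly to
$\PP^\rho_\mu$ on $\mathbb D$.
\end{prop}

\begin{proof}
We adapt the argument of \cite[Section 4]{V}. Each $X^n$ is dominated by a super-Brownian
motion $Y$ in $\R^d$ without killing, which gives compact containment. By
\cite[Theorem II.4.1]{Pe} and Proposition \ref{fdd}, it suffices to show that
$Z^n_t=\la X^n_t,\phi\ra$ is $C$-tight for every nonnegative $\phi\in C^2_b(\R^d)$. We
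work on $[0,1]$; other intervals are treated in the same way. Put $h=1/k$,
$\underline t=h\lfloor t/h\rfloor$, $L=\frac12\|\Delta\phi\|$ and
$$\Delta^n_k=\max_{i<k}|Z^n_{(i+1)h}-Z^n_{ih}|.$$
Define $Z^\rho$ and $\Delta^\rho_k$ similarly from $X^\rho$.

\emph{Increments on the grid.} We first show that $\EE_\mu\Delta^\rho_k\to0$. Write
$Q=Q^\rho$, $X=X^\rho$ and $q=1-Q_h1$. As $|Q_h\phi-\phi|\le Lh+\|\phi\|q$,
$$|Z^\rho_{(i+1)h}-Z^\rho_{ih}|\le|J_i|+Lh\la X_{ih},1\ra+\|\phi\|\la X_{ih},q\ra,\qquad
J_i=Z^\rho_{(i+1)h}-\la X_{ih},Q_h\phi\ra.$$
Given $X_{ih}$, the variable $J_i$ is centred. By the equation for $V$, its cumulant of
order $j\ge2$ is at most $j!\|\phi\|^jh^{j-1}\la X_{ih},1\ra$. Thus
$\sum_i\EE_\mu J_i^4\le Ch$. The second term is at most $Lh\sup_{t\le1}\la Y_t,1\ra$.
For the third term, let $\sigma_h(x)=\sup_{u\ge0}(Q_u1(x)-Q_{u+h}1(x))$. Since
$Q_uq=Q_u1-Q_{u+h}1$, the second moment formula gives
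\begin{align*}
\sum_{i<k}\EE_\mu\la X_{ih},q\ra^2
&=\sum_{i<k}\Big(\la\mu,Q_{ih}q\ra^2+2\int_0^{ih}\la\mu,Q_r[(Q_{ih-r}q)^2]\ra dr\Big)\\
&\le\la\mu,1\ra\la\mu,\sigma_h\ra+2\int_0^1\la\mu,Q_r\sigma_h\ra dr.
\end{align*}
The time $T^D$ has no atom $t>0$. Indeed, there is $u\in(0,t)$ with $\rP_z[T^D=u]=0$ for
Lebesgue-a.e. $z$, and the Markov property at $t-u$ applies. Therefore
$u\mapsto Q_u1(x)$ is continuous whenever $\int_0^\cdot\rho(\xi_r)dr$ is $\rP_x$-a.s.
finite, which holds for $\mu$-a.e. and Lebesgue-a.e. $x$. For such $x$, monotonicity gives
$\sigma_h(x)\to0$. The last display thus tends to $0$, and $\EE_\mu\Delta^\rho_k\to0$. By
Proposition \ref{fdd} and domination by $Y$,
\begin{equation}\label{grid}
\lim_{k\to\infty}\lim_{n\to\infty}\EE_\mu\Delta^n_k=0.
\end{equation}

\emph{Upward oscillations.} Fix $\eta>0$. If $\la Y_0,1\ra\le M$, the martingale problem
for $Y$ and Burkholder's inequality show that
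$\sup_{t\le h}|\la Y_t-Y_0,\phi\ra|>\eta$ has probability at most $Ch^2$, with
$C=C(M,\eta,\phi)$ (compare \cite[Lemma 5]{V}). After time $ih$, $X^n$ is dominated by a
copy of $Y$ started from $X^n_{ih}$. So, uniformly in $n$,
$$\PP_\mu\big[Z^n_t>Z^n_{\underline t}+\eta\text{ for some }t<1\big]
\le\PP_\mu\Big[\sup_{t\le1}\la Y_t,1\ra>M\Big]+Ch.$$

\emph{Downward oscillations.} Let $\tau$ be the first time at which
$Z^n_t<Z^n_{\underline t}-\eta$. We have $Q^n_u\phi\le\phi+Lu$, and $\la X^n_t,1\ra$ is a
supermartingale. The strong Markov property gives
$\EE_\mu[Z^n_{\underline\tau+h}-Z^n_\tau;\tau<1]\le Lh\la\mu,1\ra$. Hence
$$\eta\,\PP_\mu[\tau<1]\le\EE_\mu[Z^n_{\underline\tau}-Z^n_\tau;\tau<1]
\le\EE_\mu\Delta^n_k+Lh\la\mu,1\ra.$$
These two bounds and (\ref{grid}) control the modulus of continuity of $Z^n$ when
$n\to\infty$, $k\to\infty$ and $M\to\infty$ in this order. This proves $C$-tightness.
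\end{proof}

\section{Proof of Theorem \ref{T1} and Corollary \ref{C1}}
\paragraph{Proof of Theorem \ref{T1}, sufficiency:}
Each of (i), (ii), (iii) implies (\ref{bulk}). For (iii), this is because a multiple of
the indicator of a large ball shows that $\K_\mu(\e,\frac12)\le Cs$. By Lemma
\ref{crowd}, $(\mathcal P^{\e_n},\e_n)$ is almost surely regular with density $c$. By
Proposition \ref{up} with $\delta=1/j$, $j\ge2$, and the Borel--Cantelli lemma, it almost
surely spares $\mu$. Proposition \ref{tight} gives the convergence. This argument uses no
lower bound on $c$, and shows that $\sum\e_n^2<\infty$ suffices for every $\mu$ when
$d\ge3$. It also shows that $X^*$ is continuous. \hfill$\Box$

\paragraph{Proof of Theorem \ref{T1}, necessity:}
Let $(\e_n)$ be admissible for $\mu$, and take independent environments. Since $X^*$ is
continuous and the total masses are dominated by that of $Y$, the quenched mean total
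mass converges almost surely at each time. By the second Borel--Cantelli lemma,
\begin{equation}\label{nec}
\sum_n\bP\big[|\la\bar\mu,Q^{\e_n}_t1\ra-\la\bar\mu,Q^*_t1\ra|\ge\gamma\big]<\infty
\quad\text{for all }t\ge0,\ \gamma>0.
\end{equation}

We first derive (\ref{bulk}), using only $\int_Dc>0$. Given $\theta>0$, choose a ball
$B\subset D$ with $0<\int_Bc\le\theta$. The event $\{\mathcal P^\e\cap B=\emptyset\}$ has
probability at least $e^{-\theta s}$. Conditionally on it, $\mathcal P^\e$ follows the
model with density $c'=c\ind_{B^c}$. By sufficiency, applied along subsequences,
$\la\bar\mu,Q^\e_11\ra$ converges in conditional probability to $\la\bar\mu,Q^{c'}_11\ra$.
This limit is strictly larger than $\la\bar\mu,Q^*_11\ra$, because the Dirichlet heat
kernel of the connected set $D$ is positive. For $t=1$ and small $\gamma$, the terms of
(\ref{nec}) are thus eventually at least $\frac12e^{-\theta s(\e_n)}$. This proves
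(\ref{bulk}), which is (i) when $d=2$.

If $d\ge3$ and $\mu$ has an atom at $x$, then
$$\bP[x\in\Gamma_\e]=1-\exp\Big(-s\int_{B(x,\e)}c\Big)\ge\e^2/C$$
for small $\e$. So (\ref{nec}) with $t=0$ and $\gamma=\bar\mu(\{x\})$ gives (ii).

If $d\ge3$ and $\mu$ has no atom, fix $\theta,\delta$ and let $h,\gamma,\eta$ be given by
Proposition \ref{low}. By (\ref{nec}), the terms of the series in (iii) with
$\K_\mu(\e_n,\delta)\le\eta s(\e_n)$ have a finite sum. The other terms are at most
$e^{-\theta\eta s(\e_n)}$, and have a finite sum by (\ref{bulk}). \hfill$\Box$

\paragraph{Proof of Corollary \ref{C1}:}
Sufficiency in (a) was noted above. For necessity, apply the argument for (ii) to
$\mu=\delta_x$, where $x\in D$ is a Lebesgue point of $c$ with $c(x)>0$. Necessity in (b),
and the whole of (b) for $d=2$, were also proved above. It remains to estimate $\K_\mu$
for $d\ge3$.

Let $\nu\le\bar\mu$ have mass at least $1-\delta/2$, and let $t>0$. Any competitor $f$
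satisfies $t\delta/2\le\int f\cdot tG_\e*\nu$. The inequality
$uv\le\Psi(u)+e^v\ind_{\{v>1\}}$, valid for $u,v\ge0$, gives
\begin{equation}\label{dual}
\frac{\K_\mu(\e,\delta)}s\ge\frac{t\delta}2-\int_{\{tG_\e*\nu>1\}}e^{tG_\e*\nu}\,dy.
\end{equation}
Write $G\nu\ge G_\e*\nu$ for the untruncated potential of $\nu$.

In case (b), the set where $\limsup_{r\to0}r^{2-d}\mu(B(x,r))=\infty$ has zero
$(d-2)$-dimensional Hausdorff measure \cite[Theorem 6.9]{Ma}. So we can choose $\nu$ with
$\nu(B(x,r))\le Cr^{d-2}$ for all $x$ and $r$. The exponential integrability of $G\nu$ is
then classical (see \cite{BLOP}, and \cite{Ve} for related capacities). We recall Hedberg's
argument. Let $\mathsf M\nu$ be the Hardy--Littlewood maximal function. Splitting the
integral at $1\wedge(\mathsf M\nu(x))^{-1/2}$ and at $1$, we get
$$G\nu(x)=(d-2)\int_0^\infty\nu(B(x,r))r^{1-d}dr\le C+C\log_+\mathsf M\nu(x).$$
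The weak $(1,1)$ inequality gives $|\{G\nu>u\}|\le Ce^{-u/C}$ for large $u$. The integral
in (\ref{dual}) is therefore $o(t)$ as $t\to0$, uniformly in $\e$. Thus
$\K_\mu(\e,\delta)\ge s/C$, and (\ref{bulk}) implies (iii).

For (c) and (d), take $\nu=\bar\mu$. Suppose that $m\ge\max\{m(\e),\e^\beta\}$, with
$m(\e)$ as in (\ref{meps}) and $0<\beta<d-2$. Choose $0<b<2(d-2-\beta)/(d-2)$ and
$t=b|\log\e|/(sm)$. Then $e^{tG_\e*\nu}\le\e^{-b}$ and $t\le b\e^{d-2-\beta}|\log\e|$. By
the weak-type bound $|\{G\nu>u\}|\le Cu^{-d/(d-2)}$, the integral in (\ref{dual}) is at
most $C\e^{-b}t^{d/(d-2)}=o(t)$. Hence, for small $\e$,
$$\K_\mu(\e,\delta)\ge\frac{b\delta|\log\e|}{4m}.$$
In case (d), (\ref{meps}) allows $m\to0$. So $\K_\mu(\e,\delta)/|\log\e|\to\infty$, and
(iii) holds.

In case (c), summing over dyadic annuli gives $m(\e)\le C\e^\alpha$, so
$\K_\mu(\e,\delta)\ge\e^{-\alpha}|\log\e|/C$. Conversely, the $\e$-neighbourhood $A$ of
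$\mathrm{supp}\,\mu$ has volume at most $C\e^{d-\alpha}$. The function
$f=|B_1|^{-1}\e^{-2}\ind_A$ satisfies $G_\e*f\ge1$ on $\mathrm{supp}\,\mu$. It gives
$\K_\mu(\e,\delta)\le C\e^{-\alpha}|\log\e|$, and (c) follows from Theorem \ref{T1}.
\hfill$\Box$

\section{Proof of Theorems \ref{T2} and \ref{T3}}
\paragraph{Proof of Theorem \ref{T2}:}
Define $\e_k$ by $s(\e_k)=2^k$, for large $k$. By the strong law of large numbers,
$\Lambda_\e\to c\,dx$ vaguely as $\e\to0$, almost surely. For $\e_{k+1}\le\e\le\e_k$ we
have $N_\e(a,R)\le N_{\e_{k+1}}(2a,R)$. By Lemma \ref{crowd} applied to $(\e_k)$, there is
an event of probability one on which every sequence of radii tending to $0$ yields a
regular sequence with density $c$. This event depends neither on $D$ nor on $\mu$. Lemma
\ref{polar} and Proposition \ref{tight} give the second assertion.

Now fix any $\mu$. For $\e_{k+1}\le\e\le\e_k$, the set $\Gamma_\e$ is contained in
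$\bigcup_{y\in\mathcal P^{\e_{k+1}}}\overline B(y,\e_k)$. This is an obstacle set with
parameter $\e_k$ and density $2c$. Since $\sum\e_k^\theta<\infty$ for all $\theta>0$,
Proposition \ref{up} shows that these larger sets almost surely spare $\mu$. Hence
$$\lim_{h\to0}\limsup_{\e\to0}\rP_\mu[T_\e\le h]=0\quad\text{a.s.},$$
and Proposition \ref{tight} applies again. \hfill$\Box$

\paragraph{Proof of Theorem \ref{T3}:}
We use the Poisson version of Sanov's theorem (see \cite{Le}): $\Lambda_\e$ satisfies the
large deviation principle for the vague topology, with speed $s$ and good rate function
$H$. The rest is a variant of the approximate contraction principles of
\cite[Section 4.2]{DZ}. Let $\Phi_\e(\omega)$ be the quenched law in the configuration
$\omega$. For $\nu=\rho\,dx$, let $\Phi(\nu)=\PP^\rho_\mu$.

Given $M>0$, Lemma \ref{crowd} provides numbers $a_j>0$ such that the set
$$\mathcal G_{M,\e}=\{\omega:\ N_\e(a_j,j)\le s/j\text{ for all }j\ge1\}$$
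satisfies $\bP[\mathcal G_{M,\e}^c]\le\sum_je^{-(M+j)s}\le e^{-Ms}$ for $s\ge1$. We claim:
\begin{quote}
$(*)$ If $H(\nu)<\infty$ and $O$ is an open set containing $\Phi(\nu)$, there is an open
neighbourhood $\mathcal W$ of $\nu$ such that, for small $\e$,
$\mathcal G_{M,\e}\cap\{\Lambda_\e\in\mathcal W\}\subset\{\Phi_\e\in O\}$.
\end{quote}
Otherwise there would be $\e_n\to0$ and $\omega_n\in\mathcal G_{M,\e_n}$ with
$\Lambda_n\to\nu$ and $\Phi_{\e_n}(\omega_n)\notin O$. Such a sequence is regular. This
contradicts Lemma \ref{polar} and Proposition \ref{tight}.

For the lower bound, let $O$ be open and $\Phi(\nu)\in O$, and apply $(*)$ with
$M>H(\nu)$. Then $\bP[\Phi_\e\in O]\ge\bP[\Lambda_\e\in\mathcal W]-e^{-Ms}$, and so
$\liminf s^{-1}\log\bP[\Phi_\e\in O]\ge-H(\nu)$.

For the upper bound, let $F$ be closed and $0<M<\inf_FI$. The compact set $\{H\le M\}$ is
mapped by $\Phi$ into $F^c$. Cover it by finitely many neighbourhoods given by $(*)$ with
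$O=F^c$, and call their union $\mathcal W$. For small $\e$,
$\bP[\Phi_\e\in F]\le\bP[\Lambda_\e\notin\mathcal W]+e^{-Ms}$. As $H>M$ on the closed set
$\mathcal W^c$, we get $\limsup s^{-1}\log\bP[\Phi_\e\in F]\le-M$.

To see that $I$ is good, it suffices to show that $\Phi$ is continuous on $\{H\le M\}$.
Let $H(\nu)\le M$, let $O\ni\Phi(\nu)$ be open, and take $\mathcal W$ from $(*)$ with
parameter $M+1$. Suppose that $\nu'\in\mathcal W$, $H(\nu')\le M$ and
$\Phi(\nu')\notin\overline O$. Apply $(*)$ to $\nu'$ and the complement of $\overline O$
to get $\mathcal W'$. For small $\e$, the event
$\{\Lambda_\e\in\mathcal W\cap\mathcal W'\}$ is then disjoint from $\mathcal G_{M+1,\e}$,
so its probability is at most $e^{-(M+1)s}$. This contradicts the large deviation lower
bound at $\nu'$. Thus $\Phi$ maps $\mathcal W\cap\{H\le M\}$ into $\overline O$.
\hfill$\Box$

\appendix
\section{Appendix: Proof of Lemma \ref{whit}}
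The kernel $G_\e$ is bounded, uniformly continuous and superharmonic, and $f\in L^1$. So
$u=G_\e*f$ is continuous and vanishes at infinity, and $O=\{u>1\}$ is bounded and open.
If $O$ is empty, take $\tilde f=f$. Otherwise decompose $O$ into Whitney cubes $Q$, which
satisfy $\mathrm{diam}\,Q\le\mathrm{dist}(Q,O^c)\le4\,\mathrm{diam}\,Q$
\cite[Chapter VI]{St}. Let $\tilde f=f$ outside $O$, and on each cube let $\tilde f$ be
the average of $f$ over that cube. Since $\Psi$ is convex,
$\int\Psi(\tilde f)\le\int\Psi(f)$. Put $\tilde u=G_\e*\tilde f$.

If $x\notin O$ and $y,y'$ lie in the same cube, then $|x-y'|\le2|x-y|$. Hence
\begin{equation}\label{comp}
2^{2-d}u\le\tilde u\le2^{d-2}u\quad\text{on }O^c.
\end{equation}
In particular $\tilde u\ge2^{2-d}$ on $\{u=1\}$, which contains $\partial O$. As
$\tilde u$ is continuous and superharmonic, the minimum principle extends this bound to
$O$.

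By (\ref{comp}), it remains to bound $\tilde u$ from above on $O$. Let $x\in O$, let $z$
be a nearest point of $O^c$, and put $r=|x-z|$. If $|y-x|\ge r/2$, then
$|y-z|\le3|y-x|$. Such points contribute at most $3^{d-2}\tilde u(z)\le6^{d-2}$ to
$\tilde u(x)$. If $|y-x|<r/2$, the cube $Q$ containing $y$ has diameter between $r/10$
and $3r/2$, and lies in $\overline B(z,3r)$. Since $u(z)\le1$, we get
$\int_Qf\le(3r\vee\e)^{d-2}$, and so $\tilde f(y)\le Cr^{-d}(r\vee\e)^{d-2}$. Finally,
$\int_{B_{r/2}}G_\e\le Cr^d(r\vee\e)^{2-d}$. These points therefore contribute at most a
constant depending on $d$. \hfill$\Box$

\end{document}
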